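\documentclass{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}

\title{The Euler form and the sign of the Cartan determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16E10, 16E20, 16P20}
\keywords{Cartan determinant, Euler form, Serre functor}

\begin{document}
\begin{abstract}
We obtain two partial results on the Cartan determinant conjecture, which we do not settle. First, we prove it for every left artinian ring whose Euler form satisfies a weak positivity condition, whatever the global dimension. Second, we express the Cartan determinant of an Artin algebra in terms of its Serre functor.
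\end{abstract}
\maketitle

\section{Introduction and statement of results}

In 1954 Eilenberg \cite{Eil} showed that the Cartan matrix $C$ of a left artinian ring of finite global dimension has determinant $\pm1$. The \emph{Cartan determinant conjecture} predicts that the sign is always positive. It has been verified in global dimension two \cite{Zac}, for positively graded algebras \cite{Wil}, for rings with radical cube zero \cite{FZH}, for left serial rings \cite{BFVZ}, and for quasi-hereditary rings \cite{BF}.

Recently, Enomoto \cite{Eno} and Chen--Guo \cite{CG} added the representation-finite Artin algebras to this list. In a different direction, Liu--Shen--Zhang \cite{LSZ} studied the sign of the determinant of the Euler form of a smooth projective variety. The hypotheses in this note concern only the Euler form; they involve no grading, no base field, and no bound on the global dimension. Consult \S\ref{sec:euler} for the definition of the integers $\chi_S(M)$. Our main result reads as follows.

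\begin{theorem}\label{thm:main}
Let $R$ be a left artinian ring of finite global dimension. Assume that every non-zero semisimple $R$-module $M$ of finite length has a simple summand $S$ with $\chi_S(M)\geq0$. Then $\det C=1$.
\end{theorem}

For Artin algebras this has the following consequence.

\begin{corollary}\label{cor:weak}
Let $A$ be an Artin algebra of finite global dimension. If its Euler form is weakly non-negative, i.e.\ if $\chi(M,M)\geq0$ for every finitely generated module $M$, then $\det C=1$.
\end{corollary}

Our second result involves the automorphism $\sigma$ of $K_0(A)_\bbR$ induced by the Serre functor. Let $V_1$ be its generalized eigenspace for the eigenvalue $1$, and let $N$ be the number of its real eigenvalues greater than $1$, counted with algebraic multiplicity.

\begin{theorem}\label{thm:serre}
Let $A$ be an Artin algebra of finite global dimension. Then $\chi$ is non-degenerate on $V_1$, and
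$$\det C=(-1)^N\cdot\sgn\det(\chi|_{V_1}).$$
In particular, $\det C=1$ if $N$ is even and $\chi(x,x)\geq0$ for all $x\in V_1$.
\end{theorem}

\begin{corollary}\label{cor:CY}
Let $A$ be an Artin algebra of finite global dimension with Serre functor $\nu$. Assume that $\nu^\ell\simeq\varphi^*[m]$ for some $\ell\geq1$, some odd integer $m$, and some automorphism $\varphi$ of $A$ which induces a permutation of odd order of the simple modules. Then $\det C=1$.
\end{corollary}

These results fall well short of the conjecture, and their proofs are elementary. Indeed, the hypothesis of Theorem~\ref{thm:main} fails as soon as one simple module $S$ has $\chi_S(S)<0$. The degree argument of \S\ref{sec:degree} is borrowed from the theory of the linear complementarity problem; see \cite[Ch.~6]{CPS}. The proof of Theorem~\ref{thm:serre} is linear algebra resting on the positivity of the square of a Pfaffian, a fact which is used in the same way in \cite{LSZ} for varieties of odd dimension.

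\subsection*{Notations}
Modules are finitely generated left modules. Given $x\in\bbR^n$, we write $x^+$ and $x^-$ for the vectors with entries $\max(x_i,0)$ and $\max(-x_i,0)$. Thus $x=x^+-x^-$, and the supports of $x^+$ and $x^-$ are disjoint. The sign of the determinant of a real bilinear form does not depend on the choice of a basis; on the zero space it is $+1$.

\section{Cartan matrices and Euler forms}\label{sec:euler}

Let $R$ be a left artinian ring of finite global dimension. Let $S_1,\dots,S_n$ be its simple modules and $P_1,\dots,P_n$ their projective covers. The \emph{dimension vector} $[M]\in\bbZ^n$ of a module $M$ records the multiplicities $[M:S_i]$. The \emph{Cartan matrix} $C$ is the matrix with columns $[P_1],\dots,[P_n]$. Its entries are non-negative, and its diagonal entries are positive.

Let $p_i^r(M)$ be the multiplicity of $P_i$ in the $r^{\mathrm{th}}$ term of the minimal projective resolution of $M$. Equivalently, $p_i^r(M)$ is the dimension of $\Ext^r_R(M,S_i)$ over the division ring $\End_R(S_i)$. We set
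$$\chi_{S_i}(M):=\sum_r(-1)^r\,p_i^r(M).$$
Since the resolution is finite and exact, we have $[M]=\sum_i\chi_{S_i}(M)[P_i]$. Taking for $M$ the simple modules, we see that $C$ is invertible over $\bbZ$. Writing $D:=C^{-1}$, we then have
\begin{equation}\label{eq:D}
\chi_{S_i}(M)=(D[M])_i .
\end{equation}

Now let $A$ be an Artin algebra of finite global dimension over a commutative artinian ring $k$. Its \emph{Euler form} is the bilinear form on $K_0(A)$ given by
$$\chi(X,Y):=\sum_r(-1)^r\,\mathrm{length}_k\Hom_{D^b(A)}(X,Y[r]).$$
With $f_i:=\mathrm{length}_k\End_A(S_i)>0$, we have
\begin{equation}\label{eq:gram}
\chi(M,S_i)=f_i\,\chi_{S_i}(M),\qquad \chi(P_i,P_j)=f_i\,C_{ij}.
\end{equation}
The second equality shows that $\chi$ is non-degenerate on $K_0(A)_\bbR$ and that
\begin{equation}\label{eq:sign}
\sgn\det\chi=\det C.
\end{equation}

Let $(-)^*$ denote Matlis duality over $k$. The derived Nakayama functor $\nu=A^*\otimes^{\mathbf L}_A-$ is a Serre functor of $D^b(A)$, in the sense that $\Hom(X,Y)^*\simeq\Hom(Y,\nu X)$; see \cite{Hap,BK}. Matlis duality preserves lengths. Hence, as in \cite[\S4]{MT}, the induced automorphism $\sigma$ of $K_0(A)_\bbR$ satisfies
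\begin{equation}\label{eq:serre}
\chi(x,y)=\chi(y,\sigma x).
\end{equation}
Applying \eqref{eq:serre} twice, we find that $\sigma$ is an isometry of $\chi$.

\section{Piecewise linear maps}\label{sec:degree}

Let $F\colon\bbR^n\to\bbR^n$ be a continuous map with $F(\lambda x)=\lambda F(x)$ for all $\lambda\geq0$. If $F$ vanishes only at the origin, it has a Brouwer degree $\deg F$, computed on the unit ball at the value $0$. This degree is constant along homotopies through such maps. The identity has degree $1$, and composing with an invertible matrix $B$ multiplies the degree by $\sgn\det B$.

\begin{lemma}\label{lem:positive}
Let $C$ be a real matrix with non-negative entries and positive diagonal. Then the map $H(x):=x^+-Cx^-$ vanishes only at the origin and has degree $1$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$, set $C_t:=(1-t)C+t\id$ and $H_t(x):=x^+-C_tx^-$. Each $C_t$ has non-negative entries and positive diagonal. Suppose that $H_t(x)=0$. If $i$ belonged to $\supp x^-$, we would have
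$$0=x^+_i=(C_tx^-)_i\geq(C_t)_{ii}\,x^-_i>0.$$
Hence $x^-=0$, and then $x^+=C_tx^-=0$ as well. So $H_t$ is an admissible homotopy from $H_0=H$ to $H_1=\id$.
\end{proof}

\begin{proposition}\label{prop:negative}
Let $C$ be as in Lemma~\ref{lem:positive}, assume that $\det C<0$, and set $D:=C^{-1}$. Then there is a non-zero vector $y$ with non-negative integer entries such that $(Dy)_i<0$ for every $i\in\supp y$.
\end{proposition}

\begin{proof}
Consider the homotopy
$$G_t(x):=\big((1-t)D+t\id\big)x^+-x^-,\qquad t\in[0,1].$$
We have $G_1=\id$ and $G_0=D\circ H$. By Lemma~\ref{lem:positive}, $G_0$ vanishes only at the origin and has degree $\sgn\det D=-1$. The degrees of $G_0$ and $G_1$ differ, so $G_t(x)=0$ for some $t\in(0,1)$ and some $x\neq0$.

Set $z:=x^+$. If $z$ were zero, the equation $G_t(x)=0$ would give $x^-=0$; hence $z\neq0$. For $i\in\supp z$ we have $x^-_i=0$, and therefore
$$(Dz)_i=-\frac{t}{1-t}\,z_i<0.$$
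These strict inequalities persist when $z$ is replaced by a sufficiently close rational vector with the same support and non-negative entries. Clearing denominators yields $y$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Suppose that $\det C\neq1$. Since $C$ is invertible over $\bbZ$, this means that $\det C=-1$. Let $y$ be the vector provided by Proposition~\ref{prop:negative}, and consider the non-zero semisimple module $M:=\bigoplus_iS_i^{\oplus y_i}$. By \eqref{eq:D}, we have $\chi_{S_i}(M)=(Dy)_i<0$ for every simple summand $S_i$ of $M$. This contradicts the hypothesis and proves the theorem.

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
Let $M=\bigoplus_iS_i^{\oplus y_i}$ be a non-zero semisimple module. By \eqref{eq:gram}, we have
$$0\leq\chi(M,M)=\sum_iy_i\,f_i\,\chi_{S_i}(M).$$
Hence $\chi_{S_i}(M)\geq0$ for some $i$ with $y_i>0$, and Theorem~\ref{thm:main} applies.
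\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{thm:main} is weaker than weak non-negativity. For instance, it holds for the Kronecker algebra with three arrows, whose Euler form is negative on the dimension vector $(1,1)$. In that example $D$ is triangular with ones on the diagonal, so it suffices to take for $S$ the first or the last simple summand of $M$.
\end{remark}

\section{Proof of Theorem~\ref{thm:serre}}

Let $V:=K_0(A)_\bbR$, which has dimension $n$, and let $V'$ be the image of $(\sigma-1)^n$. Then $V=V_1\oplus V'$, both summands are stable under $\sigma$, and $1-\sigma$ is invertible on $V'$.

\begin{lemma}\label{lem:orth}
We have $\chi(V_1,V')=0=\chi(V',V_1)$.
\end{lemma}

\begin{proof}
Let $x\in V_1$ and $y\in V$. Since $\sigma$ is an isometry and $(\sigma^{-1}-1)^n$ vanishes on $V_1$, we have
$$\chi\big(x,(\sigma-1)^ny\big)=\chi\big((\sigma^{-1}-1)^nx,y\big)=0.$$
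This is the first equality. The second follows from it by \eqref{eq:serre}, since $\chi(y,x)=\chi(x,\sigma y)$ and $V'$ is stable under $\sigma$.
\end{proof}

By Lemma~\ref{lem:orth}, $\chi$ is non-degenerate on $V_1$ and on $V'$. Together with \eqref{eq:sign}, this gives
\begin{equation}\label{eq:product}
\det C=\sgn\det(\chi|_{V_1})\cdot\sgn\det(\chi|_{V'}).
\end{equation}
Now consider the alternating form on $V'$ defined by
$$\omega(x,y):=\chi(x,y)-\chi(y,x)=\chi\big(x,(1-\sigma)y\big).$$
It is non-degenerate, so its determinant, being the square of a Pfaffian, is positive. Consequently, $\det(\chi|_{V'})$ has the same sign as $\det(1-\sigma|_{V'})=\prod_\lambda(1-\lambda)$, where $\lambda$ runs through the eigenvalues of $\sigma$ on $V'$. Pairs of complex conjugate eigenvalues and real eigenvalues less than $1$ contribute positive factors. So this sign is $(-1)^N$, and \eqref{eq:product} becomes the formula of the theorem.

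Finally, assume that $\chi(x,x)\geq0$ on $V_1$, and choose a Euclidean inner product $b$ on $V_1$. For $t\in(0,1]$, the form $(1-t)\chi+tb$ takes positive values on all pairs $(x,x)$ with $x\neq0$, and is therefore non-degenerate. It is also non-degenerate for $t=0$. By continuity, $\det(\chi|_{V_1})$ has the sign of $\det b$, which is positive. This proves the last assertion.

\begin{proof}[Proof of Corollary~\ref{cor:CY}]
Let $r$ be the order of the permutation induced by $\varphi$. Then $\sigma^{\ell r}=(-1)^{mr}\id=-\id$, so $\sigma$ has no positive real eigenvalue. Hence $V_1=0$ and $N=0$, and Theorem~\ref{thm:serre} gives $\det C=1$.
\end{proof}

\end{document}
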